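# Weighted Intersection of Poset Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poset matroids are matroids whose independent sets are ideals of a partial order. Tardos extended Edmonds' cardinality intersection theorem to them. We solve the weighted problem for order-reversing weights: a common independent ideal of maximum weight can be found with $O(n^3)$ oracle calls and $O(n^4)$ arithmetic operations and comparisons. The algorithm works for a class of nonlinear objectives that contains valuated matroids and M-concave functions. We also show that weight splitting and Edmonds' rank inequalities remain exact in this setting, and we give an application to skew Schur functions.

## 1. Introduction

Let $P$ be a finite poset with $n$ elements. An *ideal* is a subset of $P$ closed under taking smaller elements. A *poset matroid*, or *distributive supermatroid* [6], is a nonempty family of ideals, called *independent*, such that:

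- **(I1)** every ideal contained in an independent ideal is independent;
- **(I2)** if $X,Y$ are independent and $|X|<|Y|$, then $X+a$ is an independent ideal for some $a\in Y\setminus X$.

Antichains give ordinary matroids, and disjoint unions of chains give integer polymatroids. Other posets combine a matroid constraint with precedence relations. For a rectangle the ideals are Young diagrams, and we shall see that the diagrams occurring in a skew Schur function are the bases of a poset matroid.

Tardos [18] proved a min–max theorem for the largest common independent ideal of two poset matroids on the same poset, and showed that one can be found in polynomial time. This paper is about the weighted problem: given $w\in\mathbb R^P$, maximize $w(X):=\sum_{e\in X}w(e)$ over the common independent ideals $X$.

For arbitrary weights this is intractable, even for one poset matroid (Remark 5.4). We call $w$ *order-reversing* if $x\le y$ implies $w(x)\ge w(y)$. Under this condition the greedy algorithm optimizes over a single poset matroid [8]. For two poset matroids, as far as we know, neither a polynomial time algorithm nor a min–max theorem has been available.

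**Main results.** We introduce *valuations* on the ideals of $P$ by an exchange axiom. They include poset matroids with order-reversing weights. We give a strongly polynomial algorithm for maximizing the sum of two valuations (Algorithm 1 and Corollary 5.3), which solves the weighted intersection problem (Theorem 5.2). An ideal is optimal iff there is a $\pi\in\mathbb R^P$ for which it maximizes both $\omega_1-\pi$ and $\omega_2+\pi$ (Theorem 4.4). Moreover, for order-reversing objectives, the linear program formed by Edmonds' rank inequalities has an integral optimum, and so has its dual if the weights are integers (Theorem 6.1).

**Motivation and previous work.** For an antichain, our results are the theorems of Edmonds [7], Frank [9] and Murota [15], the last for the valuated matroids of Dress and Wenzel [5]. We follow Murota in using an exchange digraph, potentials and a cycle criterion. Poset matroids were studied further by Barnabei, Nicoletti and Pezzoli [1], whose symmetric exchange property we use in the form of Theorem 2.3, and by Peled and Srinivasan [16], who treated a matching version of the cardinality problem. Gottschalk and Peis [10] remark that no polyhedral description of poset matroids is known. Theorem 6.1 supplies one for all order-reversing directions, even for an intersection. The two matroids must share their order, since otherwise the cardinality problem is already NP-hard [18].

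The order causes two difficulties. First, only the corners of an ideal can be exchanged, so the exchange digraph does not see most elements of $P$. Second, a cycle of this digraph may add an element while removing one below it, and then the result is not an ideal. Neither difficulty disappears by passing to an ordinary matroid (Example 2.4).

**Outline of paper.** Section 2 introduces valuations. In Section 3 we prove the *Extension Theorem* 3.1, which turns a potential on the corners into a global optimality certificate. This resolves the first difficulty. Section 4 defines the residual digraph and states the *Shortest Cycle Theorem* 4.3, which resolves the second. The algorithm is analyzed in Section 5 and the rank inequalities in Section 6. Section 7 treats Schur supports. The last two sections contain the postponed proofs.

## 2. Valuations on posets

### 2.1. Ideals and corners

For an ideal $X$, let $X^+$ be the set of minimal elements of $P\setminus X$ and $X^-$ the set of maximal elements of $X$. We call these elements *addable* and *removable*, respectively, and both kinds *corners*. A pair $(a,b)\in X^+\times X^-$ is *blocked* if $b<a$, and *free* otherwise. The set $X+a-b$ is an ideal iff $(a,b)$ is free.

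If $X,Y$ are ideals, then no element of $X\setminus Y$ is comparable to an element of $Y\setminus X$. The minimal elements of $Y\setminus X$ form the set $X^+\cap Y$, and the maximal elements of $X\setminus Y$ form the set $X^-\setminus Y$.

By (I2), all maximal independent subideals of a given ideal have the same size. Those of $P$ are the *bases* of the poset matroid.

### 2.2. The exchange axiom

Let $\omega$ assign a value in $\mathbb R\cup\{-\infty\}$ to each ideal. Call an ideal a *base* of $\omega$ if its value is finite. We assume that bases exist and that all have the same size.

**Definition 2.1.** An *exchange* for a pair $(X,Y)$ of bases consists of elements $a\le a'$ and $b'\le b$, where $a$ is minimal and $a'$ is maximal in $Y\setminus X$, while $b'$ is minimal and $b$ is maximal in $X\setminus Y$, such that
$$\omega(X)+\omega(Y)\ \le\ \omega(X+a-b)+\omega(Y-a'+b').\tag{2.1}$$
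We call $\omega$ a *valuation* if, for all bases $X,Y$, each minimal element of $Y\setminus X$ is the $a$ of some exchange, and each maximal element of $X\setminus Y$ is the $b$ of some exchange.

Both sets on the right of (2.1) are ideals. On an antichain, valuations are valuated matroids. On a disjoint union of chains they are M-concave functions with bounded domain.

**Lemma 2.2.** *Let $\omega$ be a valuation.*

1. *If $w$ is order-reversing, then $\omega+w$ is a valuation.*
2. *If $L\subseteq U$ are ideals with a base between them, then $Z\mapsto\omega(L\cup Z)$ is a valuation on $U\setminus L$.*
3. *The function that is $0$ on the bases of $\omega$ and $-\infty$ elsewhere is a valuation.*

*Proof.* Adding $w$ raises the right side of (2.1), relative to the left side, by $w(a)-w(a')+w(b')-w(b)\ge0$. The two new ideals in (2.1) lie between $X\cap Y$ and $X\cup Y$, and they are bases. This gives the second and third claims. ∎

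We call the valuation in part 2 the *restriction to $[L,U]$*, and we identify $Z$ with $L\cup Z$.

The *indicator* of a poset matroid is $0$ on its bases and $-\infty$ elsewhere. The next result is a version of the symmetric exchange property of [1]. Since we rely on the relations $a\le a'$ and $b'\le b$, we include a proof in Section 9.

**Theorem 2.3 (Exchange Theorem).** *The indicator of a poset matroid is a valuation.*

Suppose that every poset matroid came from an ordinary matroid, with the same ideal bases, in which an element of a base can always be replaced by a smaller unused element. Then we could solve an ordinary intersection problem and push the solution down to an ideal. Such a matroid need not exist.

**Example 2.4.** Let $P=\{h,h',t,x,y,x',y'\}$ with the relations $h<t$ and $h'<t$ only. Take as bases all three-element ideals except $\{h,x,y\}$ and $\{h,x',y'\}$. This is a poset matroid. In a matroid as just described, $\{t,x,y\}$ and $\{t,x',y'\}$ would be dependent. So $h$ and $t$ would lie on two distinct lines, although $\{h,h',t\}$ is a base.

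## 3. Properties of valuations

Fix a valuation $\omega$ and a base $X$. The *gain* of a free pair is
$$g(a,b):=\omega(X+a-b)-\omega(X)\in\mathbb R\cup\{-\infty\}.$$

### 3.1. Extending potentials

The corners *governing* $e\in P$ are the addable elements below or equal to $e$ if $e\notin X$, and the removable elements above or equal to $e$ if $e\in X$. Every element is governed by some corner, and a corner is governed only by itself. For a real function $p$ on the corners, let $p^{\min}(e)$ and $p^{\max}(e)$ be the minimum and maximum of $p$ over the corners governing $e$.

**Theorem 3.1 (Extension Theorem).** *Suppose that $g(a,b)\le p(a)-p(b)$ for all free pairs. Then $X$ maximizes both $\omega-p^{\min}$ and $\omega-p^{\max}$.*

*Proof.* Let $\pi$ be $p^{\min}$ or $p^{\max}$, and let $Y\ne X$ be a base. We claim that some exchange for $(X,Y)$ satisfies
$$p(a)\le\pi(a')\quad\text{and}\quad p(b)\ge\pi(b').\tag{3.1}$$

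For $\pi=p^{\min}$, prescribe $a\in X^+\cap Y$ with the least value of $p$. All corners governing $a'$ lie in $X^+\cap Y$, which gives the first inequality. The second holds because $b$ governs $b'$.

For $\pi=p^{\max}$, prescribe $b\in X^-\setminus Y$ with the greatest value of $p$. All corners governing $b'$ lie in $X^-\setminus Y$, which gives the second inequality. The first holds because $a$ governs $a'$.

Put $Y':=Y-a'+b'$. By (2.1) and (3.1),
$$\omega(Y)\le\omega(Y')+g(a,b)\le\omega(Y')+\pi(a')-\pi(b').$$
Thus $(\omega-\pi)(Y)\le(\omega-\pi)(Y')$. Since $|Y'\setminus X|<|Y\setminus X|$, the result follows by induction. ∎

The extensions need not be order-reversing. What matters later is the identity $(-p)^{\max}=-p^{\min}$.

**Corollary 3.2.** *A base without a free pair of positive gain maximizes $\omega$. The subideals of bases of $\omega$ form a poset matroid. Given one base, independence in it can be tested with $O(n^3)$ evaluations of $\omega$.*

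*Proof.* For the first claim take $p=0$.

For an ideal $J$, the function $B\mapsto|B\cap J|$ on the bases is a valuation by Lemma 2.2. By the first claim, at most $n$ improving exchanges lead to its maximum. This maximum is $|J|$ iff $J$ is independent, which gives the test.

To prove (I2), let $I,I'$ be independent with $|I|<|I'|$. Put $J:=I\cup I'$ and take a base $B\supseteq I$. If $B\cap J\ne I$, then $B\cap J$ contains an ideal $I+a$, and we are done. Otherwise $B$ does not maximize $|B\cap J|$. So there is a base $B+a-b$ with $a\in J$ and $b\notin J$. It meets $J$ in $I+a$. ∎

### 3.2. Blocked pairs

Put $\hat g:=g$ on free pairs and $\hat g:=0$ on blocked pairs.

**Lemma 3.3.** *Let $(a,b)$ be blocked, and let $(a,d)$ and $(c,b)$ be free pairs of finite gain. Then*
$$g(a,d)+g(c,b)\le\hat g(c,d).$$

*Proof.* We have $c\ne a$ and $d\ne b$. Consider the bases $X_1:=X+c-b$ and $X_2:=X+a-d$. Then $X_2\setminus X_1$ is the chain $b<a$, and $X_1\setminus X_2=\{c,d\}$. An exchange for $(X_1,X_2)$ therefore gives
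$$\omega(X_1)+\omega(X_2)\le\omega(X+c-\beta)+\omega(X-d+\beta'),$$
where $\beta'\le\beta$, with $\beta'$ minimal and $\beta$ maximal in $\{c,d\}$.

If $(c,d)$ is free, then $\beta=\beta'$, and the two ideals on the right are $X$ and $X+c-d$ in some order. If $d<c$, then $\beta=c$ and $\beta'=d$, and both ideals equal $X$. Now subtract $2\omega(X)$. ∎

## 4. The residual digraph $R_X$

From now on $\omega_1,\omega_2$ are valuations on $P$, and $\omega:=\omega_1+\omega_2$. A common base is *optimal* if it maximizes $\omega$. Let $X$ be a common base, with gains $g_1,g_2$.

**Definition 4.1.** The *residual digraph* $R_X$ has the corners of $X$ as vertices. A free pair $(a,b)$ contributes a *1-arc* $b\to a$ of gain $g_1(a,b)$ and a *2-arc* $a\to b$ of gain $g_2(a,b)$. Arcs of gain $-\infty$ are omitted.

By a cycle we mean a simple directed cycle, possibly of length two. Its arcs alternate between the two types. Its gain is the sum of the gains of its arcs, and it is *positive* if this sum is.

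A *potential* is a function $p$ on the vertices such that each arc $u\to v$ has gain at most $p(v)-p(u)$. If there is no positive cycle, then the greatest gain of a walk ending in $v$ defines a potential. It is integral if the gains are.

Restricting both valuations to an interval $[L,U]$ containing $X$ replaces $R_X$ by the subgraph induced on the corners in $U\setminus L$.

The following two results are proved in Section 8.

**Lemma 4.2 (Splitting Lemma).** *Suppose that the vertex set of a cycle $C$ contains a blocked pair. Then there are two vertex-disjoint cycles, using only vertices of $C$, whose gains add up to at least the gain of $C$.*

**Theorem 4.3 (Shortest Cycle Theorem).** *Suppose that $R_X$ has a positive cycle and that all positive cycles pass through a vertex $e$. Among the cycles of maximum gain $\gamma$, choose one with the fewest vertices, and let $S$ be its vertex set. Then $X\triangle S$ is a common base and $\omega(X\triangle S)=\omega(X)+\gamma$.*

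We can now characterize optimality.

**Theorem 4.4 (Optimality Criterion).** *The following are equivalent for a common base $X$.*

1. *$X$ is optimal.*
2. *$R_X$ has no positive cycle.*
3. *For some $\pi\in\mathbb R^P$, the base $X$ maximizes both $\omega_1-\pi$ and $\omega_2+\pi$.*

*If the finite values of $\omega_1$ and $\omega_2$ are integers, then $\pi$ can be taken integral.*

*Proof.* Assume 2 and take a potential $p$. Then $g_1(a,b)\le p(a)-p(b)$ and $g_2(a,b)\le(-p)(a)-(-p)(b)$. By Theorem 3.1, $X$ maximizes $\omega_1-p^{\min}$ and $\omega_2-(-p)^{\max}$. So 3 holds with $\pi=p^{\min}$. Clearly 3 implies 1.

Now suppose that there is a positive cycle. Take one with the fewest vertices and let $S$ be its vertex set. By Lemma 4.2, $S$ contains no blocked pair. Restrict to $[X\setminus S,\,X\cup S]$. There, each positive cycle passes through every vertex of $S$. Theorem 4.3 then gives a better common base, so 1 fails. ∎

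## 5. A strongly polynomial time algorithm

We assume that the valuations are given by evaluation oracles. The algorithm begins with an interval containing only one ideal. It widens the interval by one element at a time and restores optimality with a single cycle.

> **Algorithm 1.**
> *Input:* valuations $\omega_1,\omega_2$ on $P$ and a common base $X$.
> *Output:* an optimal common base.
>
> 1. $L\leftarrow X$ and $U\leftarrow X$.
> 2. While $L\ne\emptyset$ or $U\ne P$:
>    - (a) Add an element $e\in U^+$ to $U$, or delete an element $e\in L^-$ from $L$.
>    - (b) Construct $R_X$ for the restrictions to $[L,U]$.
>    - (c) If some cycle through $e$ is positive, choose one of maximum gain with the fewest vertices. Replace $X$ by its symmetric difference with the vertex set of this cycle.
> 3. Return $X$.

**Theorem 5.1.** *Algorithm 1 returns an optimal common base. It uses $O(n^3)$ oracle calls and $O(n^4)$ arithmetic operations and comparisons.*

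*Proof.* We show that $X$ is optimal in $[L,U]$ after each round. This is clear initially.

After step (a), the residual digraph differs from the previous one at most by the vertex $e$. By Theorem 4.4, all its positive cycles pass through $e$. If there are none, then $X$ is still optimal. Otherwise, by Theorem 4.3, step (c) raises $\omega$ by the maximum gain $\gamma$ of a cycle. It remains to show that no larger increase is possible.

Define $w$ on $U\setminus L$ by $w(e):=-\gamma$ if $e$ was added to $U$, and $w(e):=\gamma$ if $e$ was deleted from $L$. Put $w:=0$ elsewhere. In the first case $e$ is maximal in $U\setminus L$, and in the second it is minimal. Hence $w$ is order-reversing, and $\omega_2+w$ is a valuation on the interval.

Replacing $\omega_2$ by $\omega_2+w$ lowers the gain of every cycle through $e$ by $\gamma$ and leaves the other cycles unchanged. So no positive cycle remains, and the old $X$ maximizes $\omega+w$ by Theorem 4.4. Thus each $Y$ in the interval satisfies
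$$\omega(Y)\le\omega(X)+w(X)-w(Y)\le\omega(X)+\gamma.$$

There are $n$ rounds, each with $O(n^2)$ oracle calls. For step (c), split $e$ into a source and a target. Run the Bellman–Ford algorithm, comparing paths first by gain and then by number of arcs. This is valid because no positive cycle avoids $e$, and it takes $O(n^3)$ operations. ∎

**Theorem 5.2.** *Let $M_1,M_2$ be poset matroids on $P$, given by independence oracles, and let $w$ be order-reversing. A common independent ideal of maximum weight can be found with $O(n^3)$ oracle calls and $O(n^4)$ arithmetic operations and comparisons.*

*Proof.* Adjoin a set $D$ of $n+2$ elements of weight zero, each incomparable to all other elements. Declare $Y\cup D'$, with $Y\subseteq P$ and $D'\subseteq D$, independent in $\hat M_i$ if $Y$ is independent in $M_i$ and $|Y|+|D'|\le n+1$. Axioms (I1) and (I2) are immediate.

The common bases of $\hat M_1$ and $\hat M_2$ meet $P$ in exactly the common independent ideals of $M_1$ and $M_2$. Any $n+1$ elements of $D$ form a common base. Let $\chi_i$ be the indicator of $\hat M_i$. By Theorem 2.3 and Lemma 2.2, Algorithm 1 applies to $\omega_1:=\chi_1+w$ and $\omega_2:=\chi_2$. ∎

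**Corollary 5.3.** *Given two valuations and one base of each, we can find an optimal common base, or decide that there is no common base, with polynomially many oracle calls, arithmetic operations and comparisons.*

*Proof.* Apply Theorem 5.2, with all weights one, to the poset matroids of Corollary 3.2. This yields a common base if there is one. Then run Algorithm 1. ∎

The running time is polynomial in $|P|$. For long chains encoded in binary it is only pseudopolynomial.

**Remark 5.4.** The hypothesis on $w$ cannot be dropped, even for one poset matroid.

Let $P$ be the poset of vertices and edges of a graph. Give the vertices weight $0$ and the edges weight $1$, and call an ideal independent if it has at most $k+\binom k2$ elements. Weight $\binom k2$ is attainable iff the graph has a $k$-clique. So the problem is NP-hard.

Next, let $P$ be a disjoint union of two-element chains, with weight $0$ at the bottom and $1$ at the top. The problem is then polymatroid matching, which requires exponentially many oracle calls [11, 14].

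## 6. The rank inequalities

For an arbitrary subset $S\subseteq P$, let $\rho_i(S)$ be the maximum of $|Y\cap S|$ over the independent ideals $Y$ of $M_i$.

**Theorem 6.1.** *Let $w$ be order-reversing. The maximum weight of a common independent ideal of $M_1$ and $M_2$ equals*
$$\max\{\,w\cdot x\ :\ x\ge0,\ \ x(S)\le\rho_i(S)\ \text{ for all }S\subseteq P\text{ and }i=1,2\,\}.\tag{6.1}$$
*If $w$ is integral, then the dual program has an integral optimal solution.*

*Proof.* Common independent ideals are feasible in (6.1). For the converse we use the instance constructed in the proof of Theorem 5.2. Let $\hat X=X\cup D_0$ be an optimal common base. Let $p$ be a potential of its residual digraph, integral if $w$ is.

On the corners put $u_1:=w-p$ and $u_2:=p$. The potential inequalities say that
$$u_i(a)\le u_i(b)\quad\text{whenever }\hat X+a-b\text{ is a base of }\hat M_i.\tag{6.2}$$
Both $D_0$ and $D\setminus D_0$ are nonempty. In both matroids, any element of $D\setminus D_0$ can replace any removable element. Hence $p$ is constant on $D$, and we may take it to be zero there. Then $u_1,u_2\ge0$ on the removable elements.

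Extend these functions by $w_1:=u_1^{\max}$ and $w_2:=u_2^{\min}$. Both extensions are nonnegative on $X$. For $t>0$ put $S_i(t):=\{e\in P: w_i(e)\ge t\}$. We claim that
$$\rho_i(S_i(t))=|X\cap S_i(t)|.\tag{6.3}$$
Let $q$ be $-1$ on the corners with $u_i\ge t$, and $0$ on the other corners. By (6.2), $q$ satisfies the hypothesis of Theorem 3.1 for $\chi_i$. The function that is $-1$ on $S_i(t)$ and $0$ elsewhere equals $q^{\min}$ if $i=1$, and $q^{\max}$ if $i=2$. So $\hat X$ has the largest intersection with $S_i(t)$ among the bases of $\hat M_i$. This proves (6.3).

We next compare $w_1+w_2$ with $w$. For $e\in P\setminus X$, take a governing corner $a$ with $u_2(a)=w_2(e)$. Then
$$w_1(e)+w_2(e)\ge u_1(a)+u_2(a)=w(a)\ge w(e).$$
For $e\in X$, take a governing corner $b$ with $u_1(b)=w_1(e)$. Then
$$w_1(e)+w_2(e)\le u_1(b)+u_2(b)=w(b)\le w(e).$$

Put $z:=w-w_1-w_2\ge0$ on $X$ and $z:=0$ elsewhere. We obtain $w\le\max(w_1,0)+\max(w_2,0)+z$, with equality on $X$. By (6.3), each feasible $x$ therefore satisfies
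$$w\cdot x\ \le\ \sum_{i=1}^2\int_0^\infty x(S_i(t))\,dt+\sum_{e\in X}z(e)x(e)\ \le\ \sum_{i=1}^2\int_0^\infty|X\cap S_i(t)|\,dt+z(X)\ =\ w(X).$$
This estimate is a nonnegative combination of the constraints for the sets $S_i(t)$ and for singletons. Its coefficients are integers if $w$ is integral. ∎

**Corollary 6.2.** *Two poset matroids on $P$ have a common base iff the convex hulls of the incidence vectors of their bases intersect.*

*Proof.* A common point $x$ of the hulls is feasible in (6.1), and $x(P)$ is the size of the bases of either matroid. Take all weights equal to one. The converse is clear. ∎

## 7. Schur supports

Let $P=[k]\times[m]$ with the product order, so that ideals are Young diagrams. Let $\sigma_\mu$ denote the Schubert class of codimension $|\mu|$ in the Grassmannian of $k$-planes in $\mathbb C^{k+m}$.

**Proposition 7.1.** *Let $Z$ be an irreducible closed subvariety of this Grassmannian. The diagrams $\mu$ with $\sigma_\mu\cdot[Z]\ne0$ form a poset matroid whose bases have size $\dim Z$.*

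*Proof.* We use the tangent space criterion familiar from Belkale's work [2]. Fix a general point $V\in Z$ with tangent space $T\subseteq\mathrm{Hom}(V,\mathbb C^{k+m}/V)$. For bases $(e_i)$ of $V$ and $(f_j)$ of $(\mathbb C^{k+m}/V)^*$, put $x_{ij}(\varphi):=f_j(\varphi(e_i))$.

The translates of the Schubert cell of $\mu$ through $V$ have the tangent spaces $\{x_{ij}=0\text{ for }(i,j)\in\mu\}$, as the bases vary. By Kleiman's transversality theorem [12], $\sigma_\mu\cdot[Z]\ne0$ iff these $x_{ij}$ are linearly independent on $T$ for general bases. We therefore regard the $x_{ij}$ as vectors in $K\otimes T^*$, where $K$ is the function field of the variety of pairs of bases. Axiom (I1) is now clear.

For (I2), let $\mu,\kappa$ be independent, and let $W$ be the span of the vectors indexed by $\mu$. Suppose that $x_a\in W$ for all minimal boxes $a$ of $\kappa\setminus\mu$. We show by induction along $P$ that $x_{ij}\in W$ for all $(i,j)\in\kappa$. This forces $|\kappa|\le|\mu|$, as required.

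Let $(i,j)$ be a nonminimal box of $\kappa\setminus\mu$. By symmetry we may assume $(i-1,j)\in\kappa\setminus\mu$. By induction, $x_{i-1,j}=\sum_{s\in\mu}c_sx_s$. Apply the derivation of $K$ that sends $e_{i-1}$ to $e_i$ and annihilates all other basis vectors. It gives
$$x_{ij}\in W+\operatorname{span}\{x_{ij'}:(i-1,j')\in\mu\}.$$
Here $j'<j$, so each such $x_{ij'}$ lies in $W$ by induction.

Finally, $\sigma_1$ is ample. By Pieri's rule, an independent diagram can be enlarged iff it has fewer than $\dim Z$ boxes. ∎

The *support* of a skew shape $\nu/\lambda$ is the set of $\mu$ with positive Littlewood–Richardson coefficient $c^\nu_{\lambda\mu}$.

**Corollary 7.2.** *Let two skew shapes in the $k\times m$ rectangle and rational order-reversing weights on its boxes be given. In polynomial time we can find a diagram of maximum weight in both supports, or decide that the supports are disjoint. They are disjoint iff their convex hulls in $\mathbb R^{k\times m}$ are.*

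*Proof.* The Richardson variety $Z$ of $\nu/\lambda$ is irreducible, and $\int\sigma_\mu\cdot[Z]=c^\nu_{\lambda\mu}$. So the support is the set of bases of a poset matroid.

Membership in the support can be decided in polynomial time, by the saturation theorem [13] and linear programming [4], or by the flow algorithm of Bürgisser and Ikenmeyer [3]. One member is the content of the tableau whose columns are filled with $1,2,\dots$ from the top. Now apply Corollaries 5.3 and 6.2. ∎

## 8. Proof of the Shortest Cycle Theorem

### 8.1. Splitting a cycle

For each blocked pair $(a,b)$ we introduce a *virtual* 1-arc $b\to a$ and a *virtual* 2-arc $a\to b$, both of gain zero. The arcs of $R_X$ are called *real*.

In these terms, Lemma 3.3 says the following. Suppose that $(a,b)$ is blocked, that a real $i$-arc joins $a$ and $d$, and that a real $i$-arc joins $c$ and $b$. Then a real or virtual $i$-arc joins $c$ and $d$, and its gain is at least the sum of the two gains.

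**Claim 8.1.** *Let $C$ be a cycle with at most one virtual arc. Then some cycle of $R_X$ uses only vertices of $C$ and has at least the same gain.*

*Proof.* We use induction on the length. Suppose that $C$ has a virtual arc, joining the blocked pair $(a,b)$. Since no real arc joins this pair, $C$ has at least four vertices.

If the virtual arc is a 1-arc, then $C$ contains a segment $c\to b\to a\to d$ whose outer arcs are real 2-arcs. Replace the segment by the 2-arc $c\to d$. If the virtual arc is a 2-arc, then $C$ contains a segment $d\to a\to b\to c$ whose outer arcs are real 1-arcs. Replace it by the 1-arc $d\to c$.

By Lemma 3.3 the gain does not decrease. The new cycle is shorter, and all its arcs except possibly the new one are real. ∎

*Proof of Lemma 4.2.* Let $(a,b)$ be a blocked pair on $C$. These vertices are not consecutive on $C$, so $C$ has the form
$$b\to c\to\cdots\to d\to a\to d'\to\cdots\to c'\to b.$$
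Here $b\to c$ and $d\to a$ are 1-arcs, while $a\to d'$ and $c'\to b$ are 2-arcs.

Delete $a$ and $b$. Close the two remaining segments with the 1-arc $d\to c$ and the 2-arc $c'\to d'$. By Lemma 3.3, applied once to $\omega_1$ and once to $\omega_2$, these arcs exist and the total gain does not decrease. Each of the two disjoint cycles has at most one virtual arc. Apply Claim 8.1 to both. ∎

### 8.2. Exchanging along a cycle

We need Krogdahl's no-shortcut lemma (see [17, Ch. 39]). Let $B$ be a base of an ordinary matroid and $S$ a set of elements. Join $a\in S\setminus B$ to $b\in S\cap B$ whenever $B+a-b$ is a base. If this bipartite graph has exactly one perfect matching, then $B\triangle S$ is a base.

*Proof of Theorem 4.3.* Let $C$ be the chosen cycle. Suppose first that $S$ contains a blocked pair. Then Lemma 4.2 gives two shorter cycles of total gain at least $\gamma$. One of them avoids $e$ and so is not positive. The other has gain at least $\gamma$, contrary to the choice of $C$.

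Hence $S$ is an antichain. The restrictions of $\omega_1,\omega_2$ to $[X\setminus S,\,X\cup S]$ are therefore ordinary valuated matroids on $S$.

Write $C$ as $v_0\to v_1\to\cdots\to v_\ell$ with $v_0=v_\ell=e$. Let $d_j$ be the total gain of its first $j$ arcs. For every arc $v_j\to v_h$ of $R_X$, where $0\le j<\ell$ and $0<h\le\ell$, we claim that
$$\operatorname{gain}(v_j\to v_h)\le d_h-d_j,\quad\text{with strict inequality if }h>j+1.\tag{8.1}$$
If $h\le j$, the arc closes the segment from $v_h$ to $v_j$ to a cycle that avoids $e$, and this cycle is not positive. If $h>j$, substitute the arc for the segment from $v_j$ to $v_h$. The resulting cycle has gain at most $\gamma$, and less than $\gamma$ if it is shorter than $C$. This proves (8.1).

Fix $i\in\{1,2\}$. The $i$-arcs of $C$ form a perfect matching on $S$. For each such arc $v_j\to v_{j+1}$, define
$$q(v_j):=\varepsilon d_j,\qquad q(v_{j+1}):=\varepsilon d_{j+1},$$
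where $\varepsilon=1$ if $i=1$ and $\varepsilon=-1$ if $i=2$. By (8.1), we have $g_i(a,b)\le q(a)-q(b)$ for all pairs in $S$.

By Theorem 3.1, $X$ maximizes $\omega_i-q$ on the interval. By (2.1), the maximizers are the bases of an ordinary matroid on $S$. In this matroid, a single exchange at $X$ gives a base exactly when the corresponding $i$-arc satisfies (8.1) with equality.

Equality holds for the $i$-arcs of $C$, and it fails whenever $h>j+1$. Going through the tails in increasing order shows that the $i$-arcs of $C$ form the only perfect matching of such arcs. By the no-shortcut lemma, $X\triangle S$ also maximizes $\omega_i-q$. Therefore
$$\omega_i(X\triangle S)-\omega_i(X)=q(S\setminus X)-q(S\cap X),$$
which is the total gain of the $i$-arcs of $C$. Adding the equations for $i=1,2$ completes the proof. ∎

## 9. Proof of the Exchange Theorem

Let $X\ne Y$ be bases of size $r$ of a poset matroid, and put $Z:=X\cap Y$. We must find $a\le a'$ and $b'\le b$, as in Definition 2.1, such that $X+a-b$ and $Y-a'+b'$ are bases. Once these two sets are known to be ideals, intersecting them with $X$ and $Y$, respectively, shows that $b$ and $a'$ are maximal.

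**Case 1: $a$ is prescribed.** The ideal $Z+a$ is independent and $X+a$ is not. Choose an inclusion-minimal ideal $C$ with $Z\subseteq C\subseteq X$ such that $C+a$ is dependent. Put $Y_0:=\{y\in Y: y\not\ge a\}$. This is an ideal containing $Z$, and $Y_0+a$ is independent.

We claim that $Y_0+b'$ is independent for some minimal element $b'$ of $C\setminus Z$. Otherwise $Y_0$ is a maximal independent subideal of $Y_0\cup C$. Extend $C$ to another one, $W$. Then $|W|=|Y_0|$, so $W$ can be augmented from $Y_0+a$. By maximality the added element is $a$. But $W+a$ contains the dependent ideal $C+a$, a contradiction.

The element $b'$ is minimal in $X\setminus Y$. Augmenting $Y_0+b'$ repeatedly from $Y$ gives a base $Y-a'+b'$ with $a'\notin Y_0$. Thus $a'\ge a$.

Now take a maximal element $b\ge b'$ of $C$. Then $b\notin Y$, so $C-b+a$ is independent by the minimality of $C$. Augment it from $X$ to a base. This base omits exactly one element of $X$, and it cannot contain $C+a$. Hence it is $X+a-b$.

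**Case 2: $b$ is prescribed.** Let $G$ be the set of minimal elements $a$ of $Y\setminus X$ for which $X+a-b$ is independent. Let $Y_0$ consist of the elements of $Y$ that are not above or equal to any element of $G$. Again $Y_0$ is an ideal containing $Z$.

No minimal element of $Y_0\setminus X$ lies in $G$. Hence $X-b$ is a maximal independent subideal of $(X-b)\cup Y_0$. Extend $Y_0$ to another one, $W$. It has size $r-1$, so it can be augmented from $X$. By maximality the added element is $b$.

Choose a minimal element $b'\le b$ of $X\setminus Y$. The ideal $W+b$ contains the ideal $Y_0+b'$, which is therefore independent. Augmenting it from $Y$ gives a base $Y-a'+b'$ with $a'\notin Y_0$. So $a'\ge a$ for some $a\in G$, and $X+a-b$ is a base by the definition of $G$. ∎
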